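\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\Pexp}{P_\mathrm{exp}^\perp}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\AAA}{\mathcal{A}}
\newcommand{\BBB}{\mathcal{B}}
\newcommand{\CCC}{\mathcal{C}}
\newcommand{\DDD}{\mathcal{D}}
\newcommand{\FFF}{\mathcal{F}}
\newcommand{\GGG}{\mathcal{G}}
\newcommand{\HHH}{\mathcal{H}}
\newcommand{\PPP}{\mathcal{P}}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\NE}{\mathrm{NE}}
\newcommand{\ww}{\mathbf{w}}
\DeclareMathOperator{\Var}{Var}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thma}{Theorem}
\renewcommand{\thethma}{\Alph{thma}}
\numberwithin{equation}{section}

\begin{document}

\title[Unique equilibrium states: a short proof]{A short proof of the Climenhaga--Thompson theorem on unique equilibrium states}
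\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Climenhaga and Thompson proved that non-uniform forms of specification, expansivity, and the Bowen property force a continuous flow to have exactly one equilibrium state. We give a short, self-contained proof of their theorem in its general fixed-scale form, and of its counterpart for homeomorphisms. The proof rests on one inequality of Kraft--McMillan type, which two distinct ergodic equilibrium states would violate. It also lowers the required ratio between the scales of expansivity and specification from $40$ to $4$.
\end{abstract}
\maketitle

\section{Introduction}

Consider a continuous flow $F=(f_t)_{t\in\RR}$ on a compact metric space $X$, and a continuous function $\phi\colon X\to\RR$. An invariant probability measure $\mu$ is an \emph{equilibrium state} if its free energy $P_\mu(\phi)=h_\mu(f_1)+\int\phi\,d\mu$ is as large as possible. Bowen \cite{Bow74} for homeomorphisms, and Franco \cite{Fra77} for flows, deduced existence and uniqueness of such a measure from expansivity, specification, and a distortion bound on $\phi$. Climenhaga and Thompson \cite{CT16} showed that all three hypotheses may fail, provided that the obstructions carry less than full pressure. Their criterion applies, for example, to geodesic flows in nonpositive curvature \cite{BCFT18}; see \cite{CT20} for a survey.

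We recall two approaches to results of this kind. The proof in \cite{CT16}, refined by Pacifico, Yang, and Yang \cite{PYY22}, follows Bowen. One builds a measure from separated sets, proves Gibbs bounds for one and for two orbit segments, and approximates invariant sets by unions of Bowen balls. One then shows that the measure is ergodic and that no equilibrium state is singular to it.

The second approach is due to Pavlov \cite{Pav16,Pav19}, who treated expansive homeomorphisms with slowly growing gaps. Given two ergodic equilibrium states, he joins a segment typical for one to a segment typical for the other, and obtains too many orbits by varying the time of the switch. The maximal ergodic theorem serves to tell the switching times apart. Wang and Wu \cite{WW25} extended his results to flows with decompositions.

We take from Pavlov the idea of varying the switching time. The following points make the proof short, even at a fixed scale.
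\begin{enumerate}
\item Specification is used once, to bound the total weight of any family of two-piece orbit segments whose members can be told apart (Lemma~\ref{lem:kraft}). This gives both the upper counting bound and the final contradiction.
\item We count with covers by sets of one fixed diameter. These sums are exactly submultiplicative, so the decomposition is handled by a one-step recursion with no change of scale.
\item The number of switching times is fixed before their spacing. Compactness then suffices to tell them apart, and neither an approximation lemma nor a maximal inequality is needed.
\item A direct argument shows that partitions of small diameter capture the entropy of an almost expansive measure (Lemma~\ref{lem:gen}). This replaces the theory of almost entropy expansivity in \cite{CT16}, and existence follows at once.
\end{enumerate}

Here is the scale-free form of the theorem. The terms are defined in \S\ref{sec:defs}.

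\begin{thma}[Climenhaga--Thompson]\label{thm:A}
Let $F$ be a continuous flow on a compact metric space $X$, and let $\phi\colon X\to\RR$ be continuous, with $\Pexp(\phi)<P(\phi)$. Assume that $(\PPP,\GGG,\SSS)$ is a decomposition for $X\times\RR^+$ such that
\begin{enumerate}
\item[\textup{(I)}] $\GGG$ has specification at every scale;
\item[\textup{(II)}] $\phi$ has the Bowen property on $\GGG$ at some scale;
\item[\textup{(III)}] $P([\PPP]\cup[\SSS],\phi)<P(\phi)$.
\end{enumerate}
Then $\phi$ has exactly one equilibrium state.
\end{thma}

We derive this from Theorem~\ref{thm:main}, which is the general result \cite[Theorem 2.9]{CT16} with its hypothesis $\eps>40\delta$ weakened to $\eps>4\delta$. We assume only the variational principle and textbook ergodic theory. The Gibbs bounds and the large deviations estimate of \cite{CT16} are not needed, and we do not reprove them.

\subsection*{Structure of the paper}
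Definitions and the general theorem are in \S\ref{sec:defs}. Existence is proved in \S\ref{sec:exp} and uniqueness in \S\ref{sec:proof}. In \S\ref{sec:variants} we treat homeomorphisms, and show that it is enough to assume specification on $\GGG$ alone.

\section{Definitions}\label{sec:defs}

The definitions in this section are those of \cite{CT16}.

\subsection{Partition sums and pressure}
Write $\RR^+=[0,\infty)$. A pair $(x,t)\in X\times\RR^+$ stands for the orbit segment of length $t$ starting at $x$. For $\CCC\subset X\times\RR^+$, put $\CCC_t=\{x:(x,t)\in\CCC\}$. Let
\[
d_t(x,y)=\max_{0\le s\le t}d(f_sx,f_sy),\qquad B_t(x,\eps)=\{y:d_t(x,y)<\eps\}.
\]
A set is \emph{$(t,\delta)$-separated} if $d_t(x,y)>\delta$ for any two of its points. Put
\[
\Phi(x,t)=\Phi_0(x,t)=\int_0^t\phi(f_sx)\,ds,\qquad
\Phi_\eps(x,t)=\sup_{y\in B_t(x,\eps)}\Phi(y,t).
\]
Let $\Lambda(\CCC,\delta,\eps,t)$ be the supremum of $\sum_{x\in E}e^{\Phi_\eps(x,t)}$ over $(t,\delta)$-separated sets $E\subset\CCC_t$, and set
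\[
P(\CCC,\phi,\delta,\eps)=\limsup_{t\to\infty}\frac1t\log\Lambda(\CCC,\delta,\eps,t),\qquad
P(\CCC,\phi)=\sup_{\delta>0}P(\CCC,\phi,\delta,0).
\]
For $\CCC=X\times\RR^+$ we write $\Lambda(X,\delta,\eps,t)$ and $P(\phi)$.

The variational principle \cite{BR75,Wal82} says that $P(\phi)=\sup_\mu P_\mu(\phi)$, where $\mu$ runs over $F$-invariant Borel probability measures. The free energy of $\mu$ is the average of the free energies of its ergodic components. Hence the supremum may be taken over ergodic measures. Moreover, if $P(\phi)<\infty$, then almost every ergodic component of an equilibrium state is an equilibrium state.

\subsection{Decompositions}
A \emph{decomposition} for $\DDD\subset X\times\RR^+$ is a triple of collections $\PPP,\GGG,\SSS\subset X\times\RR^+$, together with a choice, for each $(x,t)\in\DDD$, of numbers $p,g,s\ge0$ with sum $t$ such that
\[
(x,p)\in\PPP,\qquad(f_px,g)\in\GGG,\qquad(f_{p+g}x,s)\in\SSS.
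\]
We call $(f_px,g)$ the \emph{core} of $(x,t)$. Let $\GGG^M$ consist of the segments in $\DDD$ with $p,s\le M$, and let $\DDD^c$ be the complement of $\DDD$. For any collection $\CCC$, put
\[
[\CCC]=\{(x,n)\in X\times\NN:(f_{-a}x,n+a+b)\in\CCC\text{ for some }a,b\in[0,1]\}.
\]

\subsection{Specification}
A point $y$ \emph{$\delta$-shadows} $(x_1,t_1),\dots,(x_k,t_k)$ \emph{with gaps} $\tau_1,\dots,\tau_{k-1}$ if
\[
f_{a_j}y\in B_{t_j}(x_j,\delta)\quad\text{for }1\le j\le k,\qquad\text{where }a_j=\sum_{i<j}(t_i+\tau_i).
\]
A collection has \emph{specification at scale $\delta$} if there is $\tau>0$ such that every finite list of its members is $\delta$-shadowed by some point with gaps in $[0,\tau]$. (This is the weak, or (W)-, specification of \cite{CT16}.) It has \emph{tail specification at scale $\delta$} if, for some $T_0>0$, this is true for lists of members of length at least $T_0$.

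\subsection{The Bowen property}
The function $\phi$ has the \emph{Bowen property on $\GGG$ at scale $\eps$} if there is $K$ such that $|\Phi(x,t)-\Phi(y,t)|\le K$ whenever $(x,t)\in\GGG$ and $y\in B_t(x,\eps)$. Applying this to cores gives
\begin{equation}\label{eq:bowen}
|\Phi(x,t)-\Phi(y,t)|\le K_M:=K+4M\|\phi\|
\end{equation}
for $(x,t)\in\GGG^M$ and $y\in B_t(x,\eps)$, where $\|\phi\|=\max|\phi|$.

\subsection{Almost expansivity}
Let
\begin{align*}
\Gamma_\eps(x)&=\{y:d(f_tx,f_ty)\le\eps\text{ for all }t\in\RR\},\\
\NE(\eps)&=\{x:\text{there is no $s>0$ with }\Gamma_\eps(x)\subset f_{[-s,s]}(x)\}.
\end{align*}
An invariant measure $\mu$ is \emph{almost expansive at scale $\eps$} if $\mu(\NE(\eps))=0$. Let $\Pexp(\phi,\eps)$ be the supremum of $P_\mu(\phi)$ over the ergodic measures that are not almost expansive at scale $\eps$, and let $\Pexp(\phi)=\lim_{\eps\to0}\Pexp(\phi,\eps)$.

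\subsection{Main result for flows}

\begin{theorem}\label{thm:main}
Let $F$ be a continuous flow on a compact metric space $X$, let $\phi\colon X\to\RR$ be continuous, and let $\eps>4\delta>0$. Assume that $\Pexp(\phi,\eps)<P(\phi)$, and that some $\DDD\subset X\times\RR^+$ has a decomposition $(\PPP,\GGG,\SSS)$ such that
\begin{enumerate}
\item[\textup{(I$'$)}] every $\GGG^M$ has tail specification at scale $\delta$;
\item[\textup{(II$'$)}] $\phi$ has the Bowen property on $\GGG$ at scale $\eps$;
\item[\textup{(III$'$)}] $P(\DDD^c\cup[\PPP]\cup[\SSS],\phi,\delta,\eps)<P(\phi)$.
\end{enumerate}
Then $\phi$ has exactly one equilibrium state.
\end{theorem}

\begin{proof}[Deduction of Theorem~\ref{thm:A}]
Take $\DDD=X\times\RR^+$ and $\delta=\eps/5$. We have $\Phi_\eps(x,t)\le\Phi(x,t)+t\Var(\phi,\eps)$, where $\Var(\phi,\cdot)$ is the modulus of continuity of $\phi$. So every hypothesis other than (I$'$) holds when $\eps$ is small.

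For (I$'$), fix $M$. We may assume that $\GGG$ contains a segment $(z,\ell)$ with $\ell\ge2M$, since otherwise the lengths in $\GGG^M$ are bounded and there is nothing to prove. Choose $\delta'>0$ so that $d(x,y)<\delta'$ implies $d(f_tx,f_ty)<\delta$ for $|t|\le M$, and let $\tau$ be the gap bound for $\GGG$ at scale $\delta'$. Given a list in $\GGG^M$, take an orbit that $\delta'$-shadows its cores, with a copy of $(z,\ell)$ inserted between consecutive ones. A point of this orbit $\delta$-shadows the original list with gaps in $[0,\ell+2\tau]$.
\end{proof}

\section{Weak expansivity and existence}\label{sec:exp}

\subsection{Partitions of small diameter}
The next lemma corresponds to \cite[Proposition 3.4]{CT16}, which extends a result of Bowen \cite{Bow72}. We prove it with a device from Misiurewicz's proof of the variational principle \cite{Mis76}: allow an error of $\log2$, then remove it by taking powers.

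\begin{lemma}\label{lem:gen}
Let $\mu$ be almost expansive at scale $\eps$, let $n\ge1$ be an integer, and let $\AAA$ be a finite Borel partition into sets of $d_n$-diameter at most $\eps$. Then $h_\mu(f_n,\AAA)=h_\mu(f_n)=nh_\mu(f_1)$.
\end{lemma}

\begin{proof}
Put $S=f_n$, and write $\xi^N=\bigvee_{i=0}^{N-1}S^{-i}\xi$ for a finite partition $\xi$. Let $\mu_x$ be the conditional measures of $\mu$ given the $\sigma$-algebra $\FFF=\bigvee_{i\in\ZZ}S^{-i}\AAA$. For almost every $x$, the measure $\mu_x$ is carried by the $\FFF$-atom of $x$ \cite[Theorem 5.14]{EW11}. This atom lies in $\Gamma_\eps(x)$, and hence, almost surely, in an orbit arc of finite duration.

Recall the standard inequality $h_\mu(S,\xi)\le h_\mu(S,\AAA)+H_\mu(\xi\mid\FFF)$ (see \cite[Theorems 4.7 and 4.12]{Wal82}). Applying it to $S^N$, $\xi^N$, $\AAA^N$ and dividing by $N$ gives
\begin{equation}\label{eq:rel}
h_\mu(S,\xi)\le h_\mu(S,\AAA)+\int\frac1NH_{\mu_x}(\xi^N)\,d\mu(x).
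\end{equation}
Suppose that $\xi$ consists of disjoint compact sets $V_1,\dots,V_q$ and the complement of their union. By inner regularity of $\mu$, such partitions suffice to compute $h_\mu(S)$. Choose $\eta>0$ so that no orbit arc of duration $\eta$ meets two of the $V_i$. Such an arc meets at most two elements of $\xi$. Since $S$ preserves durations, it meets at most $2^N$ elements of $\xi^N$.

Almost every $\mu_x$ is carried by a finite number $m(x)$ of these arcs, so $H_{\mu_x}(\xi^N)\le\log m(x)+N\log2$. The integrand in \eqref{eq:rel} is also at most $\log(q+1)$. Letting $N\to\infty$ by the reverse Fatou lemma, and then taking the supremum over $\xi$, we get
\[
h_\mu(S)\le h_\mu(S,\AAA)+\log2.
\]
The elements of $\AAA^k$ have $d_{kn}$-diameter at most $\eps$, so the same bound holds for $S^k$ and $\AAA^k$. It reads $kh_\mu(S)\le kh_\mu(S,\AAA)+\log2$. Now let $k\to\infty$.
\end{proof}

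\subsection{Existence of an equilibrium state}

\begin{proposition}\label{prop:exist}
If $\Pexp(\phi,\eps)<P(\phi)$, then $P(\phi)$ is finite and $\phi$ has an equilibrium state.
\end{proposition}

\begin{proof}
Take ergodic measures $\mu_j$ with $\Pexp(\phi,\eps)<P_{\mu_j}(\phi)\to P(\phi)$ that converge weak* to some $\mu$. Choose a finite partition $\AAA$ into sets of $d_1$-diameter at most $\eps$ with $\mu$-null boundaries, and put $\AAA^N=\bigvee_{i=0}^{N-1}f_{-i}\AAA$. By Lemma~\ref{lem:gen},
\[
h_{\mu_j}(f_1)\le\tfrac1NH_{\mu_j}(\AAA^N)\le\log\#\AAA,
\]
so $P(\phi)<\infty$. The elements of $\AAA^N$ have $\mu$-null boundaries, so letting $j\to\infty$ gives $P(\phi)\le\frac1NH_\mu(\AAA^N)+\int\phi\,d\mu$. Letting $N\to\infty$ gives $P(\phi)\le P_\mu(\phi)$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

By Proposition~\ref{prop:exist} and the ergodic decomposition, it remains to rule out two distinct ergodic equilibrium states. Subtracting a constant from $\phi$ affects neither the hypotheses nor the conclusion, so we assume that
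\[
P(\phi)=0.
\]
From now on $M$ is a positive integer. Let $T_M$ and $\tau_M$ be the minimum length and the gap bound that (I$'$) provides for $\GGG^M$.

\subsection{A Kraft--McMillan inequality}
An \emph{$M$-splice of length $N$} is a triple $w=(x,n,x')$ such that $(x,n)$ and $(x',N-n)$ belong to $\GGG^M$ and have length at least $T_M$. Put
\begin{align*}
\Phi(w)&=\Phi(x,n)+\Phi(x',N-n),\\
U_r(w)&=B_n(x,\eps/4)\cap f_{-(n+r)}B_{N-n}(x',\eps/4).
\end{align*}
Thus $U_r(w)$ is the set of points that $\eps/4$-shadow the two pieces of $w$ with gap $r$. An \emph{$M$-code} is a finite set $W$ of $M$-splices of a common length $N$ such that, for each $r\in[0,\tau_M]$, the sets $U_r(w)$, $w\in W$, are pairwise disjoint. The switching time $n$ may vary within $W$.

The next proof is the power argument behind McMillan's inequality \cite{McM56} and Bowen's counting bound \cite{Bow74}. The rounding of gaps comes from \cite[Lemma 4.4]{CT16}.

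\begin{lemma}\label{lem:kraft}
For each $M$ there is $C_M$ such that $\sum_{w\in W}e^{\Phi(w)}\le C_M$ for every $M$-code $W$, whatever its length.
\end{lemma}

\begin{proof}
Write $\tau=\tau_M$, and define $\theta>0$ by $\delta+2\theta=\eps/4$. Choose $q\in\NN$ so that, with $\eta=\tau/q$, we have $d(f_sz,z)\le\theta$ for all $z\in X$ and $|s|\le\eta$.

Let $W$ have length $N$. Fix $k\ge1$ and put $T=k(N+2\tau)$. For each $\ww=(w_1,\dots,w_k)\in W^k$, choose a point $y(\ww)$ that $\delta$-shadows the $2k$ pieces of $\ww$ in order, with gaps in $[0,\tau]$. The pieces occupy all of $[0,T]$ except for a total time $2k\tau$, so \eqref{eq:bowen} gives
\begin{equation}\label{eq:weight}
\sum_{i=1}^k\Phi(w_i)\le\Phi(y(\ww),T)+2k(K_M+\tau\|\phi\|).
\end{equation}

Round each partial sum of the gaps down to a multiple of $\eta$. The results are the partial sums of a sequence $r_1,\dots,r_{2k-1}\in\{0,\eta,\dots,q\eta\}$, which we call the \emph{type} of $\ww$. The starting time of each piece has moved by less than $\eta$, so $y(\ww)$ $(\delta+\theta)$-shadows the pieces with gaps $r_1,\dots,r_{2k-1}$.

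Suppose that $\ww$ and $\tilde\ww$ have the same type and that $d_T(y(\ww),y(\tilde\ww))\le\theta$. With the rounded gaps, $w_i$ and $\tilde w_i$ both start at time $a_i=(i-1)N+r_1+\dots+r_{2i-2}$, and
\[
f_{a_i}y(\ww)\in U_{r_{2i-1}}(w_i)\cap U_{r_{2i-1}}(\tilde w_i).
\]
As $W$ is a code, $w_i=\tilde w_i$ for all $i$. So on each type, $\ww\mapsto y(\ww)$ is injective with $(T,\theta)$-separated image. There are at most $(q+1)^{2k}$ types, and \eqref{eq:weight} yields
\[
\Big(\sum_{w\in W}e^{\Phi(w)}\Big)^k\le C_M^k\,\Lambda(X,\theta,0,T),\qquad C_M:=(q+1)^2e^{2(K_M+\tau\|\phi\|)}.
\]
Take $k$th roots and let $k\to\infty$. Since $P(\phi)=0$, we have $\limsup_k\Lambda(X,\theta,0,T)^{1/k}\le1$.
\end{proof}

\subsection{Upper bounds on $X$}
For $Y\subset X$ and an integer $n\ge0$, let
\[
Z_n(Y)=\inf_{\mathcal U}\sum_{U\in\mathcal U}\sup_{x\in U}e^{\Phi(x,n)},
\]
where $\mathcal U$ runs over finite covers of $Y$ by nonempty Borel subsets of $X$ of $d_n$-diameter at most $\eps$. This quantity is finite, monotone, and subadditive in $Y$. Intersecting covers shows that
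\begin{equation}\label{eq:submult}
Z_{m+n}(Y\cap f_{-m}Y')\le Z_m(Y)\,Z_n(Y').
\end{equation}

If $E$ is a maximal $(n,\eps/2)$-separated subset of $Y$, then the closed $d_n$-balls of radius $\eps/2$ about its points cover $Y$. By \eqref{eq:bowen},
\begin{equation}\label{eq:sep}
Z_n(Y)\le e^{K_M}\sum_{x\in E}e^{\Phi(x,n)}\qquad\text{if }Y\subset\GGG^M_n.
\end{equation}
Put $\BBB=\DDD^c\cup[\PPP]\cup[\SSS]$. Using balls of radius $\delta$ in the same way gives $Z_m(\BBB_m)\le\Lambda(\BBB,\delta,\eps,m)$, which decays exponentially by (III$'$). Therefore
\[
\beta_M:=\sum_{m\ge M}Z_m(\BBB_m)\to0\qquad\text{as }M\to\infty.
\]

\begin{proposition}\label{prop:upper}
The number $D=\sup_{n\ge0}Z_n(X)$ is finite, and $Z_n(X\setminus\GGG^M_n)\le2D\beta_M$ whenever $n\ge M$.
\end{proposition}

\begin{proof}
Let $n\ge M$ and $x\notin\GGG^M_n$. If $(x,n)\notin\DDD$, then $x\in\BBB_n$. Otherwise $p>M$ or $s>M$. In the first case $x\in[\PPP]_m$ with $m=\lfloor p\rfloor$, and in the second $f_{n-m}x\in[\SSS]_m$ with $m=\lfloor s\rfloor$. So in every case $x\in\BBB_m\cup f_{-(n-m)}\BBB_m$ for some integer $m\in[M,n]$. By \eqref{eq:submult},
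\begin{equation}\label{eq:recursion}
Z_n(X\setminus\GGG^M_n)\le2\sum_{m=M}^nZ_m(\BBB_m)Z_{n-m}(X)\le2\beta_M\max_{j<n}Z_j(X).
\end{equation}

It remains to see that $D<\infty$. Fix $M$ with $\beta_M\le1/4$, let $n\ge\max(M,T_M)$, and let $E$ be a maximal $(n,\eps/2)$-separated subset of $\GGG^M_n$. Then $E\times\{n\}\times E$ is an $M$-code of length $2n$, so $\sum_{x\in E}e^{\Phi(x,n)}\le\sqrt{C_M}$ by Lemma~\ref{lem:kraft}. Now \eqref{eq:sep} and \eqref{eq:recursion} give
\[
Z_n(X)\le e^{K_M}\sqrt{C_M}+\tfrac12\max_{j<n}Z_j(X),
\]
and $Z_n(X)$ is bounded by induction on $n$.
\end{proof}

\subsection{Lower bounds on sets of large measure}
The entropy estimate in the next proof is a form of the one in \cite[\S4.6]{CT16}.

\begin{proposition}\label{prop:lower}
There are $M$ and $c>0$ with the following property. If $\mu$ is an ergodic equilibrium state, $Y$ is a Borel set with $\mu(Y)\ge1/2$, and $n\ge M$ is an integer, then some $(n,\eps/2)$-separated set $E\subset Y\cap\GGG^M_n$ satisfies $\sum_{x\in E}e^{\Phi(x,n)}\ge c$.
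\end{proposition}

\begin{proof}
Take covers of $Y$ and of $X\setminus Y$ as in the definition of $Z_n$. Shrink their members to obtain partitions of $Y$ and of $X\setminus Y$, which together form a partition $\AAA$ of $X$. Let $\lambda=4D^2$, and note that $D\ge Z_0(X)\ge1$. For $A\in\AAA$, put
\[
a_A=\sup_{x\in A}\big(\Phi(x,n)+\mathbf 1_Y(x)\log\lambda\big).
\]
Since $P_\mu(\phi)=0>\Pexp(\phi,\eps)$, the measure $\mu$ is almost expansive at scale $\eps$. Lemma~\ref{lem:gen} gives $0=nP_\mu(\phi)\le H_\mu(\AAA)+\int\Phi(x,n)\,d\mu$. Adding $\mu(Y)\log\lambda$ and using concavity of the logarithm, we get
\[
\tfrac12\log\lambda\le\sum_{A\in\AAA}\mu(A)\big(a_A-\log\mu(A)\big)\le\log\sum_{A\in\AAA}e^{a_A}.
\]
Taking the infimum over both covers gives $2D\le4D^2Z_n(Y)+D$, that is, $Z_n(Y)\ge1/(4D)$.

Choose $M$ with $2D\beta_M\le1/(8D)$. Then $Z_n(Y\cap\GGG^M_n)\ge1/(8D)$ for $n\ge M$, by Proposition~\ref{prop:upper}. The claim follows from \eqref{eq:sep} with $c=e^{-K_M}/(8D)$.
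\end{proof}

\subsection{No two ergodic equilibrium states}\label{sec:unique}
Fix $M$ and $c$ as in Proposition~\ref{prop:lower}, and write $\tau=\tau_M$. Suppose that $\mu\ne\nu$ are ergodic equilibrium states. Fix an integer $k>C_M/c^2$. We contradict Lemma~\ref{lem:kraft} by building an $M$-code of total weight at least $kc^2$.

By Birkhoff's theorem there is an $F$-invariant Borel set $Q$ with $\mu(Q)=1$ and $\nu(Q)=0$. Since $\mu(\NE(\eps))=0$, we can choose compact sets
\[
V\subset Q\setminus\NE(\eps),\quad V'\subset X\setminus Q\qquad\text{with}\qquad\mu(V)\ge1-\tfrac1{2k},\quad\nu(V')\ge\tfrac12.
\]
For $z\in V$, the set $\Gamma_\eps(z)$ lies in the orbit of $z$, and hence in $Q$. It therefore misses the compact set $f_{[-\tau,0]}V'$. So each pair $(z,z')\in V\times f_{[-\tau,0]}V'$ has $d(f_tz,f_tz')>\eps$ for some $t$. This is an open condition on the pair, and compactness gives $R>0$ such that
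\begin{equation}\label{eq:apart}
\max_{|t|\le R}d(f_tz,f_tz')>\eps\qquad\text{for all }z\in V,\ z'\in f_{[-\tau,0]}V'.
\end{equation}

Take an integer $L>\max(M,T_M,R+\tau)$. Put $n_j=2jL$ for $1\le j\le k$, put $N=2(k+1)L$, and let
\[
Y=\bigcap_{i=1}^kf_{-(n_i+L)}V,\qquad Y'=f_{-L}V'.
\]
Then $\mu(Y)\ge1/2$ and $\nu(Y')\ge1/2$. For each $j$, Proposition~\ref{prop:lower} provides a separated set $E_j\subset Y\cap\GGG^M_{n_j}$ for the length $n_j$, and a separated set $E_j'\subset Y'\cap\GGG^M_{N-n_j}$ for the length $N-n_j$. The set
\[
W=\bigcup_{j=1}^kE_j\times\{n_j\}\times E_j'
\]
consists of $M$-splices of length $N$, and $\sum_{w\in W}e^{\Phi(w)}\ge kc^2$.

To see that $W$ is a code, let $r\in[0,\tau]$, let $w=(x,n_i,x')$ and $\tilde w=(\tilde x,n_j,\tilde x')$ belong to $W$ with $i\le j$, and suppose that $y\in U_r(w)\cap U_r(\tilde w)$. If $i=j$, then $w=\tilde w$, because $E_i$ and $E_i'$ are separated at scale $\eps/2$. If $i<j$, put
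\[
z=f_{n_i+L}\tilde x\in V,\qquad z'=f_{L-r}x'\in f_{[-\tau,0]}V'.
\]
For $|t|\le R$, the time $u=n_i+L+t$ satisfies $n_i+r<u<n_j$. At this time $y$ is still following the first piece of $\tilde w$, and is already following the second piece of $w$. So $f_uy$ is within $\eps/4$ of both $f_tz$ and $f_tz'$, which contradicts \eqref{eq:apart}.

Thus $W$ is an $M$-code of total weight greater than $C_M$. This contradiction proves Theorem~\ref{thm:main}.\qed

\section{Homeomorphisms, and specification on $\GGG$ alone}\label{sec:variants}

\subsection{Results for homeomorphisms}
For a homeomorphism $f$ of $X$, read \S\ref{sec:defs} with $f_n=f^n$, with integer times, lengths, and gaps, and with
\[
d_n(x,y)=\max_{0\le i<n}d(f^ix,f^iy),\qquad\Phi(x,n)=\sum_{i=0}^{n-1}\phi(f^ix).
\]
Put $d_0=0$ and $\NE(\eps)=\{x:\Gamma_\eps(x)\ne\{x\}\}$. The following contains \cite[Theorems 5.5 and 5.6]{CT16}.

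\begin{theorem}
Theorems~\ref{thm:A} and~\ref{thm:main} hold for homeomorphisms of compact metric spaces, with $\PPP\cup\SSS$ in place of $[\PPP]\cup[\SSS]$.
\end{theorem}

\begin{proof}
Three steps become easier, and the rest is unchanged. In Lemma~\ref{lem:gen}, almost every atom of $\FFF$ is a single point, so the integral in \eqref{eq:rel} vanishes. In Lemma~\ref{lem:kraft}, the gaps already lie in a finite set, so the type of $\ww$ is just its sequence of gaps. In Proposition~\ref{prop:upper}, take $m=p$ or $m=s$.
\end{proof}

\subsection{Weakening the specification hypothesis}
Pacifico, Yang, and Yang \cite{PYY22} observed that fixed-scale specification need not be assumed on every $\GGG^M$. The argument of \S\ref{sec:proof} gives a result of this kind with no further loss of scale.

\begin{theorem}
Theorem~\ref{thm:main} remains true if \textup{(I$'$)} is replaced by the assumption that $\GGG$ has tail specification at scale $\delta$.
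\end{theorem}

\begin{proof}
Let $\tau$ be the gap bound for $\GGG$, and put
\[
\HHH^M=\{(f_Mx,n):(x,n+2M)\in\GGG^M\}.
\]
Each member of $\HHH^M$ comes from a core by removing at most $M$ units of time at each end. Given a list of long members, take an orbit that $\delta$-shadows these cores. It $\delta$-shadows the list with gaps at most $\tau+2M$, and the integral of $\phi$ over each shadowing interval is within $K_M$ of the integral over the corresponding member. The proof of Lemma~\ref{lem:kraft} uses nothing else, so that lemma holds for splices with pieces in $\HHH^M$.

We also need a substitute for \eqref{eq:sep}: if $Y\subset\GGG^M_{n+2M}$, then some $(n,\eps/2)$-separated set $E\subset f_MY\subset\HHH^M_n$ satisfies
\[
Z_{n+2M}(Y)\le C_M'\sum_{x\in E}e^{\Phi(x,n)},
\]
with $C_M'$ independent of $n$ and $Y$. To see this, partition $X$ into $q$ sets of $d_M$-diameter at most $\eps/2$. Take a maximal $(n+2M,\eps/2)$-separated subset of $Y$, and sort its points $x$ into $q^2$ classes according to the sets containing $x$ and $f_{n+M}x$. Two points in one class must separate during $[M,n+M]$. Let $E$ be the image under $f_M$ of the class of largest total weight. By \eqref{eq:sep}, we may take $C_M'=q^2e^{K_M+2M\|\phi\|}$.

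These two facts bound $Z_n(\GGG^M_n)$ as before, so Proposition~\ref{prop:upper} holds. The proof of Proposition~\ref{prop:lower}, applied to $f_{-M}Y$ and the length $n+2M$, gives that proposition with $\HHH^M$ in place of $\GGG^M$. With the same replacement, \S\ref{sec:unique} applies word for word.
\end{proof}

\end{document}
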